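\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sn}[1]{\langle #1\rangle}

\title{Bounds of optimal order for the chisquare approximation\\ of the likelihood ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the distance between the log-likelihood ratio statistic and its chisquare limit for $n$ independent and identically distributed observations from a smooth model with $d$ parameters, $r$ of which are tested. For test functions with two bounded derivatives the bound is explicit and of order $d^2/n$. The previous explicit bound for general models, due to Anastasiou and Reinert, is of order $d^7/\sqrt n$. Our assumptions ask for one more derivative of the log-likelihood and for eight moments. It follows that Wilks' theorem holds in Kolmogorov distance when $d^2=o(n\sqrt r)$. We apply the bound to exponential families, logistic regression and the normal linear model. The last example shows that neither the order $d^2/n$ nor the condition $d^2=o(n\sqrt r)$ can be improved.
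\end{abstract}

\section{Introduction}

The generalised likelihood ratio test is usually calibrated by the theorem of \cite{wilks}. Let $X_1,\dots,X_n$ be independent and identically distributed (i.i.d.) with density $f(x|\theta_0)$, where $\theta_0$ belongs to an open set $\Theta\subset\RR^d$. Fix $1\le r\le d$, and suppose that the null hypothesis $\theta_0\in\Theta_0=\{\theta\in\Theta:\theta_1=\dots=\theta_r=0\}$ is true. In a regular model,
\begin{equation}\label{W}
W=-2\log\Lambda=2\sup_{\theta\in\Theta}\sum_{i=1}^n\log f(X_i|\theta)-2\sup_{\theta\in\Theta_0}\sum_{i=1}^n\log f(X_i|\theta)
\end{equation}
converges in distribution to $K\sim\chi^2_r$. This paper determines how the error of the approximation depends on $n$ and $d$.

\cite{AR} gave the first explicit bound on $|\EE h(W)-\EE h(K)|$ for general models. It holds for $h\in C_b^2(\RR)$ and is of order $n^{-1/2}$ for fixed $d$. In the June 2018 version of their paper the order is $d^7n^{-1/2}$ when $d$ grows, so that $d=o(n^{1/14})$ is required. They remark that they see no clear way to improve the rate in $n$. Theorem \ref{main} below gives the order $d^2/n$ for the same test functions.

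We first outline the argument. Let $\xi\in\RR^r$ be the standardised efficient score. An expansion of the log-likelihood gives
\[
W=|\xi|^2+n^{-1/2}\Psi+\text{remainder},
\]
where $\Psi$ is a cubic form in the score and the centred observed information. We expand at the average score and not at the maximum likelihood estimator (MLE). The remainder is then controlled by explicit sums of i.i.d.\ terms, and its mean is of order $d^2/n$. Bounding $\Psi$ in absolute value would lead to the rate $n^{-1/2}$. However, $\Psi$ is an odd function of asymptotically normal sums and $|\xi|^2$ is an even one, and we show that $\EE[\Psi h'(|\xi|^2)]$ is only of order $d^2/\sqrt n$. The main tool is an integration by parts which costs no derivative of $h$. Combined with Stein's method, the same tool shows that $|\xi|^2$ is within order $d^2/n$ of $K$.

That symmetry removes the term of order $n^{-1/2}$ is a classical idea. For fixed $d$ it underlies the Bartlett correction \citep{lawley} and the expansions of \cite{CG}, which rest on Cram\'er-type conditions and give no explicit bounds; see \cite{GH} for expansions under smooth test functions. \cite{GPR} combined symmetry with Stein's method to obtain explicit bounds of order $n^{-1}$ for Pearson's statistic and for squares of standardised sums. Our treatment of $|\xi|^2$ follows their plan. \cite{gaunt} obtained the order $n^{-1}$ for the likelihood ratio in the multinomial goodness-of-fit problem, for test functions with five bounded derivatives.

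For growing dimension, \cite{portnoy} proved Wilks' theorem for simple hypotheses in exponential families when $d^{3/2}=o(n)$. \cite{CPZ} showed that this condition is necessary and sufficient in logistic regression with Gaussian design, $\theta_0=0$ and $r=d$. Thresholds for tests on normal means and covariances are given by \cite{he}, and the case $r=1$ is studied by \cite{TR}. For general models, the finite sample Wilks expansions of \cite{spok12} and \cite{AS} need $d^3=o(n)$. Fourth order refinements are given by \cite{spok24} when the random part of the log-likelihood is linear in the parameter. Corollary \ref{kol} gives the single condition $d^2=o(n\sqrt r)$ for general models with nuisance parameters. It reads $d=o(n^{1/2})$ for fixed $r$ and $d=o(n^{2/3})$ for $r=d$.

Section \ref{general} states and proves the general result. Section \ref{examples} contains three examples, the last of which provides the lower bounds.

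\section{The general result}\label{general}

Throughout, $|\cdot|$ is the Euclidean norm, $\|V\|_p=(\EE|V|^p)^{1/p}$, and $\|h\|$ is the supremum norm. The operator and Frobenius norms are $\|\cdot\|_\op$ and $\|\cdot\|_F$. Derivatives are regarded as symmetric multilinear forms, and $T[u^3]$ stands for $T[u,u,u]$. The suprema in \eqref{W} are assumed to be measurable and almost surely finite.

\subsection{The regularity assumptions}

Suppose that the Fisher information $I(\theta_0)$ of one observation is positive definite. Let $J$ be lower triangular with $JJ^\intercal=I(\theta_0)^{-1}$, and put
\[
\ell_x(t)=\log f(x|\theta_0+Jt).
\]
In the parameter $t$ the true value is $0$, the information matrix is $I_d$, and the null hypothesis is still $t_1=\dots=t_r=0$. We assume the following for some $\epsilon>0$ and $\beta\ge1$.

\begin{itemize}
\item[(A1)] The ball $\{|t|\le\epsilon\}$ lies in the parameter set, and each $\ell_x$ is four times continuously differentiable on it.
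\item[(A2)] $\EE\nabla\ell_{X_1}(0)=0$ and $\EE[\nabla\ell_{X_1}(0)\nabla\ell_{X_1}(0)^\intercal]=-\EE\nabla^2\ell_{X_1}(0)=I_d$.
\item[(A3)] There are symmetric matrices $A(x)\succeq I_d$, measurable in $x$, such that the norms $\sn{u}_x=(u^\intercal A(x)u)^{1/2}$ satisfy $\|\sn{u}_{X_1}\|_8\le\beta|u|$ for all $u\in\RR^d$, and
\[
|\nabla\ell_x(0)\cdot u|\le\sn{u}_x,\qquad
|\nabla^k\ell_x(t)[u_1,\dots,u_k]|\le\prod_{j=1}^k\sn{u_j}_x\quad(k=2,3,4;\ |t|\le\epsilon).
\]
\end{itemize}

Assumption (A3) is an envelope condition which is imposed one direction at a time. For this reason $\beta$ does not depend on $d$ in the examples of Section \ref{examples}.

A local assumption cannot locate a global maximum. We therefore let $\pi_n(\rho)$ be the probability that at least one of the two suprema in \eqref{W} is not attained in $\{|t|\le\rho\}$. We call the model \emph{concave} if $\Theta$ is convex and $\log f(x|\cdot)$ is concave for every $x$.

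\begin{theorem}\label{main}
Assume (A1)--(A3) and let $0<\rho\le\min\{\epsilon,10^{-3}\beta^{-5}\}$. Then for all $n\ge1$, $1\le r\le d$ and $h\in C_b^2(\RR)$,
\begin{equation}\label{bound}
|\EE h(W)-\EE h(K)|\le 2\cdot10^4\,\beta^{12}\big(\|h'\|+\|h''\|\big)\frac{d^2}{n}+2\|h\|\,\varepsilon_n,
\end{equation}
where
\[
\varepsilon_n=2\cdot10^{10}\,\beta^{12}\frac{d^3}{n^2}+\frac{2304\,\beta^4d^2}{\rho^4n^2}+\pi_n(\rho).
\]
For a concave model the term $\pi_n(\rho)$ can be omitted.
\end{theorem}

Write $\Delta=2\cdot10^4\beta^{12}d^2/n$ and $d_{\rm Kol}(W,K)=\sup_x|\PP(W\le x)-\PP(K\le x)|$.

\begin{corollary}\label{kol}
Under the assumptions of Theorem \ref{main}, every bounded Lipschitz function $h$ satisfies
\[
|\EE h(W)-\EE h(K)|\le(3\sqrt\Delta+\Delta)\|h'\|+2\|h\|\varepsilon_n.
\]
Moreover,
\[
d_{\rm Kol}(W,K)\le9\big(\Delta/\sqrt r\big)^{q}+2\varepsilon_n,
\]
with $q=1/3$ for $r\ge2$ and $q=1/5$ for $r=1$. Consider a sequence of models with the same $\beta$ and $\rho$, which are concave or satisfy $\pi_n(\rho)\to0$. Then $d_{\rm Kol}(W,K)\to0$ whenever $d^2=o(n\sqrt r)$.
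\end{corollary}

\begin{remark}
\textbf{(1)} If the unrestricted and restricted MLEs $\hat t$ and $\hat t^{\,\rm res}$ exist, then $\pi_n(\rho)\le\rho^{-2}(\EE|\hat t|^2+\EE|\hat t^{\,\rm res}|^2)$. A term of this form also appears in the bound of \cite{AR}. When these mean squared errors are $O(d/n)$, and $\beta$ and $\rho$ are fixed, the whole of \eqref{bound} is $O(d^2/n)$ for $d\le n$.

\textbf{(2)} For fixed $d$, (A3) holds as soon as the score has eight moments and the partial derivatives of order $k=2,3,4$ have local envelopes in $L^{8/k}$. Indeed, take $A(x)=m(x)^2I_d$, where $m(x)$ is the largest of $1$, $|\nabla\ell_x(0)|$ and $\sup_{|t|\le\epsilon}\|\nabla^k\ell_x(t)\|_F^{1/k}$, $k=2,3,4$. The theorem of \cite{AR} uses only three derivatives and fewer moments of the score, so it covers some models which ours does not. On the other hand, it involves moments of the MLE up to order eight.

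\textbf{(3)} The order $d^7n^{-1/2}$ in \cite{AR} is computed from coordinatewise bounds. Suppose that only such bounds are known: the moments in (2) and $\|I(\theta_0)^{-1}\|_\op$ are $O(1)$, $\epsilon$ is fixed, and the mean squared errors in (1) are $O(d/n)$. Then $\beta=O(\sqrt d)$, and \eqref{bound} is $O(d^8/n)$ for $d^8\le n$, which is still an improvement in both $n$ and $d$.

\textbf{(4)} Proposition \ref{lower} shows that the order $d^2/n$ and the condition $d^2=o(n\sqrt r)$ are optimal for every $r$. No optimality is claimed for the numerical constants, the power of $\beta$ or the exponent $q$. In the multinomial model $\beta$ grows with the number of cells, and there the bound of \cite{gaunt} has the better dependence on the dimension.
\end{remark}

\subsection{Proof of Theorem \ref{main}}

If $n<1.4\cdot10^5\beta^6d$, then $\varepsilon_n\ge1$ and there is nothing to prove. We therefore assume that
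\begin{equation}\label{large}
n\ge1.4\cdot10^5\beta^6d.
\end{equation}
Put $\delta=n^{-1/2}$. Lemma \ref{moments} and Proposition \ref{odd} use only the weaker condition $\delta\sqrt d\le1/100$. Let
\[
Y_i=\nabla\ell_{X_i}(0),\qquad H_i=\nabla^2\ell_{X_i}(0)+I_d,\qquad \kappa=\EE\nabla^3\ell_{X_1}(0),\qquad T_i=\nabla^3\ell_{X_i}(0)-\kappa,
\]
and let $Z=\delta\sum_iY_i$, $H=\delta\sum_iH_i$, $T=\delta\sum_iT_i$. Let $\Pi_0$ be the projection onto the last $d-r$ coordinates. We identify $\RR^r$ with the range of $I_d-\Pi_0$ and put $\xi=(I_d-\Pi_0)Z$. A circle, as in $Z^\circ=Z-\delta Y_1$, indicates that the summands involving $X_1$ have been deleted.

Write $A_i=A(X_i)$, $\sn{u}_i=\sn{u}_{X_i}$ and $a_i=(\tr A_i)^{1/2}$. We use the following consequences of (A3) without further mention. First,
\[
\|a_i\|_8\le\beta\sqrt d,\qquad |u|\le\sn{u}_i\le a_i|u|,\qquad |Y_i|\le a_i,
\]
and $\|\sn{v}_i\|_p\le\beta\|v\|_p$ if $p\le8$ and the random vector $v$ is independent of $X_i$. Second,
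\begin{gather*}
|H_i[u,v]|\le2\sn{u}_i\sn{v}_i,\qquad |H_iu|\le2a_i\sn{u}_i,\qquad \|H_i\|_F\le2a_i^2,\\
|\kappa[u,v,w]|\le\beta^3|u||v||w|,\qquad |T_i[u,v,w]|\le2\beta^3\sn{u}_i\sn{v}_i\sn{w}_i.
\end{gather*}
Third, independent centred real variables satisfy $\|\sum\zeta_i\|_p^2\le(p-1)\sum\|\zeta_i\|_p^2$ for $p\ge2$ \citep{rio}. Applied to each coordinate, this gives
\[
\|Z\|_p^2\le(p-1)\beta^2d\qquad(2\le p\le8),
\]
also when summands are deleted.

\subsubsection{Moment bounds for the terms of the expansion}

For an orthogonal projection $\Pi$ put $\Psi_\Pi=H[\Pi Z,\Pi Z]+\frac13\kappa[(\Pi Z)^3]$.

\begin{lemma}\label{moments}
The following bounds hold, and (i) and (ii) remain true for $Z^\circ$ and $H^\circ$.
\begin{itemize}
\item[(i)] $\|\sn{\Pi Z}_1\|_4\le2\beta^2\sqrt d$.
\item[(ii)] $\|H\Pi Z\|_2\le5\beta^3d$.
\item[(iii)] $\|T[(\Pi Z)^3]\|_1\le80\beta^9d^2$.
\item[(iv)] $|\EE\Psi_\Pi|\le3\delta\beta^6d^2$ and $({\rm Var}\,\Psi_\Pi)^{1/2}\le22\beta^6d$.
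\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $\sn{\Pi Z}_1\le\sn{\Pi Z^\circ}_1+\delta a_1^2$, so the norm is at most $\sqrt3\beta^2\sqrt d+\delta\beta^2d$.

(ii) Write $H\Pi Z=\delta^2\sum_{i\ne j}H_i\Pi Y_j+\delta^2\sum_iH_i\Pi Y_i$. In the first sum, terms with different index sets $\{i,j\}$ are orthogonal. Its second moment is thus at most $2\EE|H_1\Pi Y_2|^2\le2\EE\|H_1\|_F^2\le8\beta^4d^2$. For a unit vector $v$ we have $|\EE H_1[v,\Pi Y_1]|\le2\EE[\sn{v}_1a_1^2]\le2\beta^3d$, which bounds the mean of the second sum. After centring, that sum has $L^2$ norm at most $2\delta\|a_1^3\|_2\le2\delta\beta^3d^{3/2}$. Adding the three bounds gives (ii).

(iii) Let $G_i=T_i[(\Pi Z-\delta\Pi Y_i)^3]$ and, for $j\neq i$, $G_{ij}=T_i[(\Pi Z-\delta\Pi Y_i-\delta\Pi Y_j)^3]$. We use
\[
|T_1[x^3]-T_1[y^3]|\le2\beta^3\sn{x-y}_1(\sn{x}_1+\sn{y}_1)^2.
\]
By (i),
\[
\Big\|T[(\Pi Z)^3]-\delta\sum_iG_i\Big\|_1\le2\beta^3\,\EE\big[a_1^2(\sn{\Pi Z}_1+\sn{\Pi Z^\circ}_1)^2\big]\le32\beta^9d^2.
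\]
Both $G_i$ and $G_{ij}$ have mean zero given all observations other than $X_i$, and $G_{ij}$ does not depend on $X_j$. Hence $\EE G_1G_2=\EE[(G_1-G_{12})(G_2-G_{21})]$, and
\[
\Big\|\delta\sum_iG_i\Big\|_2^2\le\|G_1\|_2^2+n\|G_1-G_{12}\|_2^2.
\]
All the arguments of $T_1$ here are independent of $X_1$. H\"older's inequality with sixth moments gives $\|G_1\|_2\le23\beta^9d^{3/2}$ and $\|G_1-G_{12}\|_2\le40\delta\beta^9d^{3/2}$. So $\|\delta\sum_iG_i\|_2\le47\beta^9d^{3/2}$, and (iii) follows.

(iv) Put $y=\Pi Y_1$ and $z=\Pi Z^\circ$. Only terms with three equal indices contribute to the mean, so $\EE\Psi_\Pi=\delta\EE(H_1[y,y]+\frac13\kappa[y^3])$. This is at most $\delta\EE(2a_1^4+\frac13\beta^3a_1^3)\le3\delta\beta^6d^2$ in modulus. The Efron--Stein inequality gives ${\rm Var}\,\Psi_\Pi\le n\EE(\Psi_\Pi-\Psi_\Pi^\circ)^2$, and
\[
\frac{\Psi_\Pi-\Psi_\Pi^\circ}{\delta}=H_1[\Pi Z,\Pi Z]+y\cdot\big(2H^\circ z+\kappa[z,z,\cdot]\big)+\delta\big(H^\circ[y,y]+\kappa[y,y,z]\big)+\frac{\delta^2}{3}\kappa[y^3].
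\]
The vectors $y$ and $z$ are centred with covariance at most $I_d$, and $y$ is independent of $(z,H^\circ)$. By (i) and (ii), the four terms have $L^2$ norms at most $8\beta^4d$, $13\beta^5d$, $3\delta\beta^5d$ and $\delta^2\beta^6d^{3/2}$ respectively.
\end{proof}

\subsubsection{Local concavity of the log-likelihood}

Let $L(t)=n^{-1}\sum_i(\ell_{X_i}(t)-\ell_{X_i}(0))$ and $\bar A=n^{-1}\sum_iA_i$. Define the event
\[
\mathcal E=\big\{\|\bar A\|_\op\le2\beta^2,\quad |\delta Z|<\rho/4,\quad \nabla^2L(t)\preceq-\tfrac12I_d\ \text{ for all }|t|\le\rho\big\}.
\]

\begin{proposition}\label{concave}
We have
\[
\PP(\mathcal E^c)\le10^9\beta^8\frac{d^3}{n^2}+\frac{2304\,\beta^4d^2}{\rho^4n^2}.
\]
In a concave model, both suprema in \eqref{W} are attained in $\{|t|\le\rho\}$ on $\mathcal E$.
\end{proposition}

\begin{proof}
Let $D_i$ be either $H_i$ or $A_i-\EE A_i$, and let $\bar D$ be the average of $D_1,\dots,D_n$. In both cases $\EE\|D_1\|_F^4\le16\beta^8d^4$ and $\EE D_1^2\preceq4\beta^4dI_d$. Expanding the fourth power and using $\tr(D_1D_2D_1D_2)\le\tr(D_1^2D_2^2)$, we find
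\[
\EE\|\bar D\|_\op^4\le\EE\tr\bar D^4\le n^{-3}\EE\tr D_1^4+3n^{-2}\tr\big((\EE D_1^2)^2\big)\le49\beta^8d^3/n^2.
\]
Hence, outside an event of probability $49(4^4+64^4)\beta^8d^3/n^2$,
\begin{equation}\label{ev1}
\nabla^2L(0)\preceq-\tfrac34I_d,\qquad\|\bar A-\EE A_1\|_\op\le\tfrac1{64}.
\end{equation}
The second inequality implies $\|\bar A\|_\op\le2\beta^2$.

Next we use a standard truncation and net argument. Put $\tau=64\beta^4$ and, for unit vectors $v$, $\zeta_i(v)=\min\{\sn{v}_i^2,\tau\}$. Let $\mathcal N$ be a $(256\beta^2)^{-1}$-net of the unit sphere with at most $(768\beta^2)^d\le e^{7\beta^2d}$ points. Since $\zeta_i\ge0$ and $\EE\zeta_i^2\le\beta^4$, Chernoff's method and $e^{-x}\le1-x+x^2/2$ for $x\ge0$ show that
\begin{equation}\label{ev2}
\frac1n\sum_i\zeta_i(v)\ge\EE\zeta_1(v)-\frac1{64}
\end{equation}
fails with probability at most $e^{-2y}$, where $y=n/(16384\beta^4)$. By \eqref{large}, $y\ge7\beta^2d$. So \eqref{ev2} holds for all $v\in\mathcal N$ outside an event of probability $e^{-y}\le1/(10y^2)\le3\cdot10^7\beta^8/n^2$.

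Suppose that \eqref{ev1} holds and that \eqref{ev2} holds on $\mathcal N$. Let
\[
S(v)=\frac1n\sum_i(\sn{v}_i^2-\tau)_+=v^\intercal\bar Av-\frac1n\sum_i\zeta_i(v).
\]
As $\EE(\sn{v}_1^2-\tau)_+\le\beta^4/\tau=1/64$, we have $S\le3/64$ on $\mathcal N$. By the Cauchy--Schwarz inequality, $S$ is Lipschitz on the sphere with constant $2\|\bar A\|_\op\le4\beta^2$. Thus $S\le1/16$ on the whole sphere. For $|t|\le\rho$ and $|v|=1$, assumption (A3) with $k=2$ and $k=3$ gives
\[
\big|(\nabla^2\ell_{X_i}(t)-\nabla^2\ell_{X_i}(0))[v,v]\big|\le\min\{2,\sn{t}_i\}\sn{v}_i^2\le\tau\sn{t}_i+2(\sn{v}_i^2-\tau)_+.
\]
The average over $i$ is at most $\sqrt2\beta\tau\rho+1/8\le1/4$. Therefore $\nabla^2L(t)\preceq-\frac12I_d$.

Finally, $\PP(|\delta Z|\ge\rho/4)\le256\cdot9\beta^4d^2/(\rho^4n^2)$ by Markov's inequality. Adding the probabilities proves the first claim. On $\mathcal E$ we have $L(t)\le\delta Z\cdot t-\rho^2/4<0=L(0)$ for $|t|=\rho$. If $L$ is concave, it is then negative outside the ball, which proves the second claim.
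\end{proof}

\subsubsection{Quantifying the expansion of the likelihood ratio}

Let $\Psi=\Psi_{I_d}-\Psi_{\Pi_0}$. Let $\mathcal G$ be the event that $\mathcal E$ occurs and both suprema in \eqref{W} are attained in $\{|t|\le\rho\}$. By Proposition \ref{concave}, $\PP(\mathcal G^c)\le\varepsilon_n$, and $\mathcal G=\mathcal E$ in a concave model.

\begin{proposition}\label{expansion}
We have $\EE\big[\,\big|W-|\xi|^2-\delta\Psi\big|\,\mathbf 1_{\mathcal G}\big]\le350\beta^{10}d^2/n$.
\end{proposition}

\begin{proof}
We work on $\mathcal E$. Let $\Pi$ be $I_d$ or $\Pi_0$, and put $s=\delta\Pi Z$ and $\Omega=n^{-1}\sum_i\sn{\Pi Z}_i^4$. Let $L_\Pi$ be the maximum of $L$ over the points of $\{|t|\le\rho\}$ in the range of $\Pi$. Any such point $t$ satisfies $L(t)\le L(s)+\Pi\nabla L(s)\cdot(t-s)-\frac14|t-s|^2$, and $s$ is one of them. Hence
\begin{equation}\label{newton}
0\le L_\Pi-L(s)\le|\Pi\nabla L(s)|^2.
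\end{equation}
The first three derivatives of $L$ at $0$ are $\delta Z$, $-I_d+\delta H$ and $\kappa+\delta T$. By Taylor's theorem and (A3),
\[
\big|2nL(s)-|\Pi Z|^2-\delta\Psi_\Pi\big|\le\delta^2\Big(\tfrac13|T[(\Pi Z)^3]|+\tfrac1{12}\Omega\Big).
\]
In the same way $\Pi\nabla L(s)=\delta^2\Pi H\Pi Z+\Pi e$, where for unit vectors $v$
\[
|e\cdot v|\le\frac{\delta^2}{2n}\sum_i\sn{\Pi Z}_i^2\sn{v}_i\le\frac{\delta^2}{2}\big(\Omega\|\bar A\|_\op\big)^{1/2}.
\]
So $2n|\Pi\nabla L(s)|^2\le\delta^2(4|H\Pi Z|^2+2\beta^2\Omega)$. With \eqref{newton} this yields
\[
\big|2nL_\Pi-|\Pi Z|^2-\delta\Psi_\Pi\big|\le\delta^2\Big(4|H\Pi Z|^2+3\beta^2\Omega+\tfrac13|T[(\Pi Z)^3]|\Big).
\]
By Lemma \ref{moments}, the right-hand side has mean at most $(100+48+27)\beta^{10}d^2/n$. It remains to note that $W=2n(L_{I_d}-L_{\Pi_0})$ on $\mathcal G$ and that $|Z|^2-|\Pi_0Z|^2=|\xi|^2$.
\end{proof}

\subsubsection{Quantifying the cancellation of the odd terms}

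For $\phi\in C^1[0,\infty)$ define
\[
N(\phi)=\sup_{x\ge0}\max\big\{|\phi(x)|,\ \min(x,1)|\phi'(x)|\big\}.
\]
Let $B:\RR^d\times\RR^d\to\RR^r$ be symmetric and bilinear, with $|B[z,w]|\le\beta^3|z||w|$. Let either $M_i=(I_d-\Pi_0)H_i(I_d+\Pi_0)$ for all $i$, or $M_i=0$ for all $i$. Put $M=\delta\sum_iM_i$ and $Q=B[Z,Z]+MZ$.

\begin{proposition}\label{odd}
For every $\phi\in C^1[0,\infty)$ with $N(\phi)<\infty$,
\begin{align}
\big|\EE[\xi\,\phi(|\xi|^2)]\big|&\le70\,\delta\beta^4d\,N(\phi),\label{lin}\\
\big|\EE[(\xi\cdot Q)\,\phi(|\xi|^2)]\big|&\le3200\,\delta\beta^9d^2N(\phi).\label{cub}
\end{align}
\end{proposition}

\begin{proof}
Assume that $N(\phi)=1$.

\smallskip\noindent\textbf{1. An auxiliary function.}
Let $g(x)=\frac12\int_0^\infty\phi(x+y)e^{-y/2}\,dy$. This is the operation of adding two degrees of freedom, familiar from identities for the chisquare distribution. We have $\phi=g-2g'$, and hence $|g|\le1$ and $N(g')\le1$. The function $G(x)=g(|x|^2)$ on $\RR^r$ satisfies
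\begin{equation}\label{key}
x\,\phi(|x|^2)=xG(x)-\nabla G(x).
\end{equation}
Also $\nabla G(x)=2g'(|x|^2)x$, and $|g''(y)|\le1+1/y$ implies
\[
|\nabla^2G(x)[u,v]|\le6|u||v|+4|x\cdot u||x\cdot v|.
\]
Thus two derivatives of $G$ are controlled by one derivative of $\phi$.

Put $U=(I_d-\Pi_0)Y_1$, so that $\xi=\xi^\circ+\delta U$, and let
\begin{equation}\label{omega}
\omega=|U|+|\xi^\circ\cdot U|+\delta|U|^2,\qquad\sigma=|\xi^\circ|+\delta|U|.
\end{equation}
Then $\|\omega\|_4\le3\beta^2\sqrt d$ and $\|\sigma\|_4\le2\beta\sqrt d$. On the segment from $\xi^\circ$ to $\xi$ we have $|U|+|x\cdot U|\le\omega$ and $|x|\le\sigma$. The remainders
\[
R_1=G(\xi)-G(\xi^\circ),\qquad R_2=R_1-\delta\nabla G(\xi^\circ)\cdot U,\qquad R_3=\nabla G(\xi)-\nabla G(\xi^\circ)
\]
are therefore bounded in modulus by $2\delta\omega$, $3\delta^2\omega^2$ and $\delta\omega(6+4\sigma)$. This gives
\begin{equation}\label{R}
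\|R_1\|_2\le6\delta\beta^2\sqrt d,\qquad\|R_2\|_2\le27\delta^2\beta^4d,\qquad\|R_3\|_2\le42\delta\beta^3d.
\end{equation}

\smallskip\noindent\textbf{2. Linear terms.}
Let $V=\delta\sum_iv(X_i)$, where $v(X_1)$ is real and centred with $\|v\|_2:=\|v(X_1)\|_2<\infty$. By exchangeability and independence,
\begin{equation}\label{ibp}
\EE[VG(\xi)]=\delta^{-1}\EE[v(X_1)G(\xi)]=\EE[v(X_1)U]\cdot\EE\nabla G(\xi^\circ)+\delta^{-1}\EE[v(X_1)R_2].
\end{equation}
Take $V=e\cdot\xi$ for a unit vector $e\in\RR^r$. Then $\EE[v(X_1)U]=e$, and \eqref{key} gives
\[
\EE[(e\cdot\xi)\phi(|\xi|^2)]=\delta^{-1}\EE[(e\cdot U)R_2]-\EE[e\cdot R_3].
\]
Now \eqref{lin} follows from \eqref{R}.

Applying \eqref{lin} with $g'$ in place of $\phi$, we get $|\EE\nabla G(\xi^\circ)|\le(140+42)\delta\beta^4d$. For general $v$ we have $|\EE[v(X_1)U]|\le\|v\|_2$, so \eqref{ibp} yields $|\EE[VG(\xi)]|\le209\delta\beta^4d\|v\|_2$. Since $VG(\xi)-V^\circ G(\xi^\circ)=\delta v(X_1)G(\xi)+V^\circ R_1$, we conclude that
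\begin{equation}\label{V}
|\EE[V^\circ G(\xi^\circ)]|\le216\,\delta\beta^4d\,\|v\|_2.
\end{equation}

\smallskip\noindent\textbf{3. Cubic terms.}
Write $Q=Q^\circ+\delta Q_1+\delta^2Q_2$, where
\[
Q_1=2B[Z^\circ,Y_1]+M^\circ Y_1+M_1Z^\circ,\qquad Q_2=B[Y_1,Y_1]+M_1Y_1.
\]
By \eqref{key} and exchangeability,
\[
\EE[(\xi\cdot Q)\phi(|\xi|^2)]=\delta^{-1}\EE[(U\cdot Q)G(\xi)]-\EE[Q\cdot\nabla G(\xi)].
\]
As $U$ is centred, has identity covariance on $\RR^r$ and is independent of $(Q^\circ,\xi^\circ)$,
\[
\delta^{-1}\EE[(U\cdot Q^\circ)G(\xi)]=\EE[Q^\circ\cdot\nabla G(\xi^\circ)]+\delta^{-1}\EE[(U\cdot Q^\circ)R_2].
\]
Combining the last two displays,
\begin{align}
\EE[(\xi\cdot Q)\phi(|\xi|^2)]={}&\delta^{-1}\EE[(U\cdot Q^\circ)R_2]-\EE[Q^\circ\cdot R_3]-\EE[(Q-Q^\circ)\cdot\nabla G(\xi)]\nonumber\\
&+\EE[(U\cdot Q_1)R_1]+\delta\EE[(U\cdot Q_2)G(\xi)]+\EE[(U\cdot Q_1)G(\xi^\circ)].\label{six}
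\end{align}

By Lemma \ref{moments}(ii), $\|U\cdot Q^\circ\|_2=\|Q^\circ\|_2\le3\beta^5d+10\beta^3d\le13\beta^5d$. Given $X_1$, the three summands of $Q_1$ have $L^2$ norms at most $2\beta^3\sqrt d\,a_1$, $4\beta^2\sqrt d\,a_1$ and $\|M_1\|_F\le4a_1^2$. Hence
\[
\|Q_1\|_2\le10\beta^4d,\qquad\|U\cdot Q_1\|_2\le10\beta^5d^{3/2}.
\]
Next, $|Q_2|\le\beta^3a_1^2+4a_1^3$ gives $\|Q_2\|_2\le5\beta^5d^{3/2}$, and so $\|Q-Q^\circ\|_2\le11\delta\beta^5d$. Also $\|\nabla G(\xi)\|_2\le2\sqrt d$. By \eqref{R} and the Cauchy--Schwarz inequality, the first five terms of \eqref{six} are at most $351$, $546$, $22$, $60$ and $5$ times $\delta\beta^9d^2$ in modulus.

In the last term we integrate out $X_1$. The term then equals $\EE[V^\circ G(\xi^\circ)]$ for the centred function $v$ given by
\[
v(X_2)=\EE\big[2U\cdot B[Y_2,Y_1]+U\cdot M_2Y_1+U\cdot M_1Y_2\ \big|\ X_2\big].
\]
By Jensen's inequality, the first two summands contribute at most $2\beta^5d$ and $4\beta^4d$ to $\|v\|_2$. The third contributes $w\cdot Y_2$, where $w=\EE[M_1^\intercal U]$. For unit vectors $e$,
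\[
|w\cdot e|\le2\EE[a_1^2\sn{(I_d+\Pi_0)e}_1]\le4\beta^3d.
\]
Thus $\|v\|_2\le10\beta^5d$, and by \eqref{V} the last term of \eqref{six} is at most $2160\delta\beta^9d^2$ in modulus. The six constants add up to $3144$, which proves \eqref{cub}.
\end{proof}

\subsubsection{Quantifying the chisquare approximation for the score}

We use the following bounds, which are collected in Sections 1 and 2 of \cite{GPR}; the first is due to \cite{luk}. If $h$ is smooth and bounded with bounded derivatives, the Stein equation $x\varphi''(x)+\frac12(r-x)\varphi'(x)=h(x)-\EE h(K)$ has a solution on $[0,\infty)$ with
\begin{equation}\label{steinbounds}
\|\varphi^{(k)}\|\le\tfrac2k\|h^{(k)}\|\ \ (k\ge1),\qquad\|\varphi'''\|\le3\|h''\|,\qquad\sup_{x\ge0}|x\varphi^{(4)}(x)|\le4\|h''\|.
\end{equation}
The constant $3$ is an upper bound for their factor $(\sqrt{2\pi}+e^{-1})(r/2+2)^{-1/2}+2(r/2+2)^{-1}$.

\begin{proposition}\label{score}
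For $h\in C_b^2(\RR)$ we have $|\EE h(|\xi|^2)-\EE h(K)|\le15000\beta^9\|h''\|d^2/n$.
\end{proposition}

\begin{proof}
By mollification and scaling we may take $h$ smooth with bounded derivatives and $\|h''\|\le1$. Put $\psi=\varphi'/2$ and $w(x)=2x\psi'(x)+r\psi(x)$. By \eqref{steinbounds}, $\|\psi'\|\le1/2$, $\|\psi''\|\le3/2$ and $|x\psi'''(x)|\le2$. In particular $N(\psi')\le3/2$ and $N(\psi'')\le2$.

Let $U$, $\omega$ and $\sigma$ be as in \eqref{omega}. For $0\le s\le\delta$ put $x=\xi^\circ+sU$, $y=x\cdot U$ and $F(s)=y\,\psi(|x|^2)$. The Stein equation and exchangeability give
\[
\EE h(|\xi|^2)-\EE h(K)=\EE w(|\xi|^2)-\delta^{-1}\EE F(\delta).
\]
With the derivatives of $\psi$ evaluated at $|x|^2$,
\begin{gather*}
F'=|U|^2\psi+2y^2\psi',\qquad F''=6|U|^2y\psi'+4y^3\psi'',\\
F'''=6|U|^4\psi'+24|U|^2y^2\psi''+8y^4\psi'''.
\end{gather*}
Hence $\EE F(0)=0$ and $\EE F'(0)=\EE w(|\xi^\circ|^2)$. Since $y^2\le|x|^2|U|^2$, we also have $|F'''|\le55\omega^4$. By Taylor's theorem,
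\begin{equation}\label{three}
|\EE h(|\xi|^2)-\EE h(K)|\le\big|\EE w(|\xi|^2)-\EE w(|\xi^\circ|^2)\big|+\frac\delta2|\EE F''(0)|+\frac{55}{6}\delta^2\EE\omega^4.
\end{equation}
The last term is at most $743\beta^8d^2/n$.

For the first term, note that $|w'(z)|\le3z+3d/2$ and $|w''(z)|\le12d$ for $z\ge0$. The derivative of $s\mapsto w(|x|^2)$ at $0$ has mean zero. Its second derivative $2w'|U|^2+4w''y^2$ is at most $(6\sigma^2+51d)\omega^2$ in modulus. So the first term is at most $338\beta^6d^2/n$.

For the middle term put $m=\EE[|U|^2U]$ and $B[z,z']=\EE[(U\cdot z)(U\cdot z')U]$. Then $|m|\le\beta^2d$, $|B[z,z']|\le\beta^3|z||z'|$, and
\[
\EE F''(0)=6\,m\cdot\EE[\xi^\circ\psi'(|\xi^\circ|^2)]+4\,\EE\big[(\xi^\circ\cdot B[Z^\circ,Z^\circ])\,\psi''(|\xi^\circ|^2)\big].
\]
Now $Z^\circ$ is $c=(1-1/n)^{1/2}$ times the standardised score of $X_2,\dots,X_n$. We apply Proposition \ref{odd} to this sample of size $n-1$, with $M_i=0$. Since $N(\phi(c^2\,\cdot))\le N(\phi)$ and $c(n-1)^{-1/2}=\delta$, the middle term of \eqref{three} is at most $(315+12800)\beta^9d^2/n$. The sum of the three bounds is less than $15000\beta^9d^2/n$.
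\end{proof}

\subsubsection{Collecting the bounds}

Let $\widetilde W=|\xi|^2+\delta(\Psi-\EE\Psi)$. By Lemma \ref{moments}(iv), $\delta|\EE\Psi|\le6\beta^6d^2/n$ and ${\rm Var}\,\Psi\le44^2\beta^{12}d^2$. Proposition \ref{expansion} therefore gives
\begin{equation}\label{f1}
|\EE h(W)-\EE h(\widetilde W)|\le2\|h\|\varepsilon_n+356\beta^{10}\|h'\|\frac{d^2}{n},
\end{equation}
and a Taylor expansion of $h$ gives
\begin{equation}\label{f2}
|\EE h(\widetilde W)-\EE h(|\xi|^2)|\le\delta\big|\EE[\Psi h'(|\xi|^2)]\big|+\big(6\beta^6\|h'\|+968\beta^{12}\|h''\|\big)\frac{d^2}{n}.
\end{equation}
With $\eta=\Pi_0Z$ we have
\[
\Psi=\tfrac13\big(\kappa[\xi,Z,Z]+\kappa[\xi,Z,\eta]+\kappa[\xi,\eta,\eta]\big)+H[\xi,Z+\eta].
\]
Thus $\Psi=\xi\cdot Q$, with $Q$ of the form considered in Proposition \ref{odd}. By \eqref{cub}, the first term on the right of \eqref{f2} is at most $3200\beta^9(\|h'\|+\|h''\|)d^2/n$. Adding \eqref{f1}, \eqref{f2} and the bound of Proposition \ref{score} proves Theorem \ref{main}.\qed

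\begin{proof}[Proof of Corollary \ref{kol}]
Let $h_\lambda$ be the convolution of $h$ with the ${\rm N}(0,\lambda^2)$ density. Then $\|h-h_\lambda\|\le\lambda\|h'\|$, $\|h_\lambda'\|\le\|h'\|$ and $\|h_\lambda''\|\le\|h'\|/\lambda$. The first claim follows from Theorem \ref{main} with $\lambda=\sqrt\Delta$.

For the second claim put $\alpha=\Delta/\sqrt r$, which we may assume to be at most $1$. Let $0<s\le1$ and $\lambda=s\sqrt r$. We approximate the indicator of a half-line from above and below by functions $0\le h\le1$ which differ from it only on an interval of length $\lambda$, with $\|h'\|\le2/\lambda$ and $\|h''\|\le6/\lambda^2$. This gives
\[
d_{\rm Kol}(W,K)\le\sup_x\PP(x\le K\le x+\lambda)+8\alpha/s^2+2\varepsilon_n.
\]
For $r\ge2$ the density of $K$ is at most $r^{-1/2}$, so the supremum is at most $s$, and we take $s=\alpha^{1/3}$. For $r=1$ the supremum is at most $\sqrt s$, and we take $s=\alpha^{2/5}$. The final claim follows because $d^3/n^2\le(d^2/(n\sqrt r))^2$.
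\end{proof}

\section{Examples}\label{examples}

All three examples are concave, so the term $\pi_n(\rho)$ does not appear.

\subsection{Example: exponential families}

Let $f(x|\theta)\propto\exp\{\theta\cdot S(x)-b(\theta)\}$, with $\Theta$ the interior of the natural parameter space, and put $\tilde b(t)=b(\theta_0+Jt)$.

\begin{corollary}\label{expfam}
Suppose that the ball $\{|t|\le\epsilon\}$ lies in the parameter set and that, for some $c\ge1$ and all unit vectors $u,u_1,\dots,u_4$,
\[
\|u\cdot Y_1\|_8\le c,\qquad|\nabla^k\tilde b(t)[u_1,\dots,u_k]|\le c^k\quad(k=2,3,4;\ |t|\le\epsilon).
\]
Then Theorem \ref{main} and Corollary \ref{kol} hold with $\beta=\sqrt2\,c$.
\end{corollary}

\begin{proof}
Assumptions (A1) and (A2) are standard. For $k\ge2$ we have $\nabla^k\ell_x=-\nabla^k\tilde b$, so (A3) holds with $A(x)=c^2I_d+\nabla\ell_x(0)\nabla\ell_x(0)^\intercal$.
\end{proof}

\begin{remark}
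\cite{AR} treat the test for the mean of an exponential distribution and the test of $\mu=0$ in the ${\rm N}(\mu,\sigma^2)$ model. Their bounds are of order $n^{-1/2}$, with constants depending on the true parameter. In natural parameters both problems are covered by Corollary \ref{expfam}, and rescaling the data reduces each to a single value of $\theta_0$. In both cases the error is therefore at most an absolute constant times $(\|h'\|+\|h''\|)/n+\|h\|/n^2$.
\end{remark}

\subsection{Example: logistic regression}

An observation is now a pair $(x,y)\in\RR^d\times\{0,1\}$. Up to a term free of $\theta$, its log-likelihood is $y\,\theta\cdot x-b(\theta\cdot x)$, where $b(z)=\log(1+e^z)$. Let $X$ denote the random covariate vector, and assume that $\EE XX^\intercal$ is invertible.

\begin{corollary}
Suppose that $\|u\cdot X\|_8\le\gamma\|u\cdot X\|_2$ for all $u$, and that $\|\theta_0\cdot X\|_2\le s$ for some $s>0$. Then Theorem \ref{main} and Corollary \ref{kol} hold with any $\epsilon>0$ and $\beta^2=1+8\gamma^2e^{2\gamma^2s}$. In particular, if $\gamma$ and $s$ are fixed, then $d_{\rm Kol}(W,K)\to0$ whenever $d^2=o(n\sqrt r)$.
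\end{corollary}

\begin{remark}
\cite{AR} require $d=o(n^{1/14})$ in this model. The special case of Gaussian $X$, $\theta_0=0$ and $r=d$ gives the condition $d^{3/2}=o(n)$, which \cite{CPZ} proved to be necessary and sufficient there. The corollary extends the sufficiency to heavy-tailed designs, non-zero signals and composite hypotheses.
\end{remark}

\begin{proof}
Assumptions (A1) and (A2) are standard. Since $|y-b'|\le1$ and $|b^{(k)}|\le1$ for $k=2,3,4$, the derivative bounds in (A3) hold with $A=I_d+J^\intercal xx^\intercal J$. Put $z=2\gamma^2s$. By the Cauchy--Schwarz and Chebyshev inequalities,
\[
\EE[(v\cdot X)^2\mathbf 1_{\{|\theta_0\cdot X|>z\}}]\le\gamma^2\|v\cdot X\|_2^2\,\frac sz=\tfrac12\|v\cdot X\|_2^2.
\]
As $b''\ge e^{-z}/4$ on $[-z,z]$, it follows that $v^\intercal I(\theta_0)v\ge\frac18e^{-z}\|v\cdot X\|_2^2$. Taking $v=Ju$ gives $\|u\cdot J^\intercal X\|_8^2\le8\gamma^2e^z|u|^2$, which is the moment bound in (A3).
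\end{proof}

\subsection{Example: the normal linear model}

Let $2\le d\le n$ and $m=d-1$. An observation is a pair $(x,y)$, where $x\sim{\rm N}_m(0,I_m)$ and, given $x$, $y\sim{\rm N}(\gamma\cdot x/\tau,\tau^{-2})$. The parameter is $\theta=(\tau-1,\gamma)\in(-1,\infty)\times\RR^m$, and $\theta_0=0$. The null hypothesis thus says that the error variance is $1$ and that the first $r-1$ regression coefficients vanish.

\begin{proposition}\label{lower}
This model is concave and satisfies (A1)--(A3) with $\epsilon=1/4$ and $\beta=8$. For every $1\le r\le d$,
\begin{equation}\label{low1}
\EE e^{-K/r}-\EE e^{-W/r}\ge\frac{d^2}{131\,rn}\qquad\text{if }n\ge d^2,
\end{equation}
and
\begin{equation}\label{low2}
d_{\rm Kol}(W,K)\ge e^{-4}\Big(1-\exp\Big\{-\frac{d^2}{24n\sqrt r}\Big\}\Big)^2.
\end{equation}
\end{proposition}

\begin{remark}
Fix $h_1\in C_b^2(\RR)$ equal to $e^{-x}$ on $[0,\infty)$, and put $h(x)=h_1(x/r)$. For this $h$ and $n\ge d^2$, the right-hand side of \eqref{bound}, with the largest admissible $\rho$, is $O(d^2/(rn))$. By \eqref{low1}, Theorem \ref{main} is then attained up to an absolute constant, simultaneously in $n$, $d$ and $r$. By \eqref{low2} and Corollary \ref{kol}, $d_{\rm Kol}(W,K)\to0$ in this model if and only if $d^2=o(n\sqrt r)$.
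\end{remark}

\begin{proof}
Up to a term free of $\theta$, the log-likelihood is $\log\tau-\frac12(\tau y-\gamma\cdot x)^2$, which is concave. Here $I(\theta_0)={\rm diag}(2,1,\dots,1)$, so $\tau=1+t_1/\sqrt2$, and the standardised score is $Y=((1-y^2)/\sqrt2,\,yx)$. With $z=(y/\sqrt2,-x)$, the Hessian in $t$ is $-zz^\intercal$ plus that of $\log\tau$. For $|t|\le1/4$ and $k\le4$, the $k$th derivative of $\log\tau$ in $t_1$ is at most $(k-1)!\le2^k$ in modulus. So we may take $A=4I_d+YY^\intercal+zz^\intercal$. Gaussian hypercontractivity gives $\|u\cdot Y\|_8\le7|u|$ and $\|u\cdot z\|_8\le\sqrt7|u|$. As $4+49+7\le8^2$, (A3) holds with $\beta=8$.

Let $V$ and $V_0$ be the residual sums of squares in the full and the restricted regression. Then $V\sim\chi^2_{n-m}$ and $V_0-V\sim\chi^2_{r-1}$ are independent, and
\[
W=(V_0-V)+W_1,\qquad W_1=V-n-n\log(V/n).
\]
The substitution $V=ne^u$ shows that $\EE e^{-sW_1}=\Phi(n/2+ns)/\Phi(n/2)$ for $s\ge0$, where
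\[
\Phi(b)=\int_\RR e^{-b(e^u-1-u)-mu/2}\,du=e^b\,b^{m/2-b}\,\Gamma(b-m/2).
\]
Since $(\log\Gamma)'(x)\le\log x-1/(2x)$,
\[
(\log\Phi)'(b)\le\log\Big(1-\frac m{2b}\Big)+\frac m{2b}-\frac1{2b}\le-\frac{m^2}{8b^2}-\frac1{2b}.
\]
Integrating from $n/2$ to $n/2+ns$, and recalling that $\EE e^{-sK}=(1+2s)^{-r/2}$, we obtain
\begin{equation}\label{laplace}
\EE e^{-sW}\le\exp\Big\{-\frac{\lambda s}{1+2s}\Big\}\,\EE e^{-sK},\qquad\lambda=\frac{m^2}{2n}\ge\frac{d^2}{8n}.
\end{equation}

For \eqref{low1} take $s=1/r$. Then $\EE e^{-K/r}\ge e^{-1}$. For $n\ge d^2$ we have $\lambda/(r+2)\le1$, so $1-e^{-\lambda/(r+2)}\ge\lambda/(6r)$, and \eqref{low1} follows.

For \eqref{low2} take $s=r^{-1/2}$, and put $\zeta_K=e^{-s(K-r)}$ and $\zeta_W=e^{-s(W-r)}$. Then $\EE\zeta_K\ge1$ and $\EE\zeta_K^2=e^{2sr}(1+4s)^{-r/2}\le e^4$. Let $p=1-\exp\{-d^2/(24n\sqrt r)\}$. By \eqref{laplace}, for every $c>0$,
\[
p\le\EE\zeta_K-\EE\zeta_W\le\EE\min(\zeta_K,c)-\EE\min(\zeta_W,c)+\EE(\zeta_K-c)_+\le c\,d_{\rm Kol}(W,K)+\frac{e^4}{4c}.
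\]
The choice $c=e^4/(2p)$ gives \eqref{low2}.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Anastasiou and Reinert(2020)]{AR}
Anastasiou, A. and Reinert, G. (2020). Bounds for the asymptotic distribution of the likelihood ratio. \emph{Ann. Appl. Probab.} 30, 608--643. arXiv:1806.03666.

\bibitem[Andresen and Spokoiny(2014)]{AS}
Andresen, A. and Spokoiny, V. (2014). Critical dimension in profile semiparametric estimation. \emph{Electron. J. Stat.} 8, 3077--3125.

\bibitem[Chandra and Ghosh(1979)]{CG}
Chandra, T. K. and Ghosh, J. K. (1979). Valid asymptotic expansions for the likelihood ratio statistic and other perturbed chi-square variables. \emph{Sankhy\=a A} 41, 22--47.

\bibitem[Chardon et~al.(2026)]{CPZ}
Chardon, H., Pathak, R. and Zhivotovskiy, N. (2026). Beyond modern asymptotics for log-likelihood ratios in logistic regression. arXiv:2608.02507.

\bibitem[Gaunt(2022)]{gaunt}
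Gaunt, R. E. (2022). Bounds for the chi-square approximation of the power divergence family of statistics. \emph{J. Appl. Probab.} 59, 1059--1080.

\bibitem[Gaunt et~al.(2017)]{GPR}
Gaunt, R. E., Pickett, A. and Reinert, G. (2017). Chi-square approximation by Stein's method with application to Pearson's statistic. \emph{Ann. Appl. Probab.} 27, 720--756. arXiv:1507.01707.

\bibitem[G\"otze and Hipp(1978)]{GH}
G\"otze, F. and Hipp, C. (1978). Asymptotic expansions in the central limit theorem under moment conditions. \emph{Z. Wahrsch. Verw. Gebiete} 42, 67--87.

\bibitem[He et~al.(2021)]{he}
He, Y., Meng, B., Zeng, Z. and Xu, G. (2021). On the phase transition of Wilks' phenomenon. \emph{Biometrika} 108, 741--748.

\bibitem[Lawley(1956)]{lawley}
Lawley, D. N. (1956). A general method for approximating to the distribution of likelihood ratio criteria. \emph{Biometrika} 43, 295--303.

\bibitem[Luk(1994)]{luk}
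Luk, H. M. (1994). \emph{Stein's Method for the Gamma Distribution and Related Statistical Applications}. PhD thesis, University of Southern California.

\bibitem[Portnoy(1988)]{portnoy}
Portnoy, S. (1988). Asymptotic behavior of likelihood methods for exponential families when the number of parameters tends to infinity. \emph{Ann. Statist.} 16, 356--366.

\bibitem[Rio(2009)]{rio}
Rio, E. (2009). Moment inequalities for sums of dependent random variables under projective conditions. \emph{J. Theoret. Probab.} 22, 146--163.

\bibitem[Spokoiny(2012)]{spok12}
Spokoiny, V. (2012). Parametric estimation. Finite sample theory. \emph{Ann. Statist.} 40, 2877--2909.

\bibitem[Spokoiny(2024)]{spok24}
Spokoiny, V. (2024). Finite sample expansions and risk bounds in high-dimensional SLS models. arXiv:2404.14227.

\bibitem[Tang and Reid(2020)]{TR}
Tang, Y. and Reid, N. (2020). Modified likelihood root in high dimensions. \emph{J. R. Stat. Soc. Ser. B} 82, 1349--1369.

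\bibitem[Wilks(1938)]{wilks}
Wilks, S. S. (1938). The large-sample distribution of the likelihood ratio for testing composite hypotheses. \emph{Ann. Math. Statist.} 9, 60--62.

\end{thebibliography}

\end{document}
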